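# A one-page proof of the Sampling with a Black Box theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmer and Kulik showed that a sampling step and a parameterized α-approximation for a vertex deletion problem can be combined into a parameterized β-approximation with an explicit running time. We prove their theorem for its full range of parameters, with the same running time. The proof consists of one induction using Pascal's rule and the fact that the largest of $s+1$ numbers with sum 1 is at least $1/(s+1)$. It needs no stochastic domination, cited tail bound, or optimization.

## 1. The theorem

Let $\mathcal G$ and $\Pi$ be classes of hypergraphs, both closed under deleting vertices, with $\Pi$ decidable in polynomial time. A *solution* for $G\in\mathcal G$ is a set $S\subseteq V(G)$ with $G-S\in\Pi$. Let $\mathrm{OPT}(G)$ be the minimum size of a solution, and let $n$ be the size of the input. Supersets of solutions are solutions, so

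$$\mathrm{OPT}(G-v)\le \mathrm{OPT}(G)\quad\text{for every vertex } v. \tag{1}$$

A *sampling step with success probability* $q\in(0,1)$ is a polynomial-time randomized algorithm $\mathcal R$. Given $G\in\mathcal G\setminus\Pi$, it returns a vertex $v$ such that $\mathrm{OPT}(G-v)\le \mathrm{OPT}(G)-1$ with probability at least $q$.

A *(randomized parameterized) α-approximation* takes $G\in\mathcal G$ and an integer $k\ge0$, and always returns a solution. If $\mathrm{OPT}(G)\le k$, the solution has size at most $\alpha k$ with probability at least $1/2$.

With the convention $0\ln0=0$, put

$$D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b},\qquad g(x)=x\,D\!\left(\tfrac1x\,\middle\|\,q\right)\quad(x\ge1).$$

Both functions are nonnegative. Suppose that $\alpha\ge1$ and $1\le c\le e^{g(\alpha)}$. Let $\delta_R\in[\alpha,\infty)$ and, if $\alpha>1$, $\delta_L\in(1,\alpha]$ be the solutions $x$ of

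$$\alpha\,D\!\left(\tfrac1\alpha\,\middle\|\,\tfrac1x\right)=g(\alpha)-\ln c. \tag{2}$$

These exist and are unique: on each of the two intervals, the left side increases continuously and strictly from $0$ to $\infty$ as $x$ moves away from $\alpha$. Define

$$
\mathrm{convert}(\alpha,\beta,c,q)=
\begin{cases}
c\cdot\exp\!\Big(\dfrac{g(\delta_R)-\ln c}{\delta_R-\alpha}\,(\beta-\alpha)\Big)&\text{if }\alpha\le\beta<\delta_R,\\[2mm]
c\cdot\exp\!\Big(\dfrac{g(\delta_L)-\ln c}{\delta_L-\alpha}\,(\beta-\alpha)\Big)&\text{if }\alpha>1\text{ and }\delta_L<\beta\le\alpha,\\[2mm]
e^{g(\beta)}&\text{otherwise.}
\end{cases}
$$

**Theorem (Esmer and Kulik [1, Theorem 3.5]).** *Suppose there is a sampling step $\mathcal R$ with success probability $q\in(0,1)$, and an α-approximation $\mathcal A$ running in time $c^k n^{O(1)}$, where $1\le\alpha\le1/q$ and $1\le c\le e^{g(\alpha)}$. Then for every $1\le\beta\le1/q$ there is a β-approximation running in time $\mathrm{convert}(\alpha,\beta,c,q)^k\, n^{O(1)}$.*

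As in [1], the numbers $\alpha,\beta,c,q$ are fixed constants, and we do not charge for arithmetic with them.

## 2. Previous work and what is new

The theorem is due to Esmer and Kulik [1]. It improves on the fidelity preserving transformations of Fellows, Kulik, Rosamond and Shachnai [2], and on the Feedback Vertex Set algorithms of Jana, Lokshtanov, Mandal, Rai and Saurabh [3]. Sampling steps have since been used for bi-criteria approximation [4]. I know of no proof of the theorem other than that of Esmer and Kulik, which occupies Section 5 and Appendices B–D of the arXiv version of [1].

The contribution here is a simpler proof of the same bound. There are three changes.

1. **One binomial term is an invariant of the whole algorithm.** The proof in [1] introduces $(\delta,p,r,T)$-procedures, builds a padded sequence of dependent indicators, proves that their sum dominates a binomial variable, and then conditions on the outcome to handle the black box. Lemma 1 replaces all of this with one induction whose base case is the black box.

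2. **The binomial term is estimated at the real parameter $1/\delta$.** The proof in [1] cites a tail bound at the ratio $t/\lfloor\delta t\rfloor$ and moves to $1/\delta$ by the mean value theorem. This requires a threshold on $t$ and a separate brute-force algorithm below the threshold. Lemma 2 observes that $t$ is already a mode of $\mathrm{Bin}(\lfloor\delta t\rfloor,1/\delta)$, for every $t\ge0$.

3. **No optimization is needed.** The proof in [1] reaches $\mathrm{convert}$ by minimizing over $\delta$, using derivative computations and a unimodality analysis. We use only the fact that all three cases of its definition have the same form. Section 4 also recovers the minimization from a single identity.

The scheme of sampling, extending and repeating is that of [1], and goes back to monotone local search [5]. The rounding of $t$ and the view of the exponent as a convex combination also appear in [1]. Kulik and Shachnai [6] describe success probabilities of randomized branching by recurrences. Bounding a binomial term by showing that it is the largest is a classical device from the method of types [7, §11.1]. No result from these sources is used below.

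## 3. The proof

For integers $s,\ell\ge0$, define the following procedure.

> **Try**$(G,s,\ell)$
> 1. If $G\in\Pi$, return $\emptyset$.
> 2. If $s=0$, return $\mathcal A(G,\ell)$.
> 3. Let $v=\mathcal R(G)$, and return $\{v\}\cup\mathrm{Try}(G-v,\,s-1,\,\ell)$.

It always returns a solution, and it runs in time $c^{\ell}n^{O(1)}$.

Write $B_p(s,t)=\binom st p^t(1-p)^{s-t}$ for $0\le t\le s$, and $B_p(s,t)=0$ for all other integers $t$.

**Lemma 1.** *If $t$ is an integer and $\mathrm{OPT}(G)\le \ell+t$, then $|\mathrm{Try}(G,s,\ell)|\le s+\alpha\ell$ with probability at least $\frac12B_q(s,t)$.*

*Proof.* We use induction on $s$. The claim is trivial if $G\in\Pi$. If $s=0$, the bound is zero unless $t=0$, and then it is the guarantee of $\mathcal A$.

Otherwise, let $X$ be the probability, given $v$, that the recursive call returns at most $s-1+\alpha\ell$ vertices. We must bound $\mathbb E X$ from below. Put

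$$a=\tfrac12B_q(s-1,t),\qquad b=\tfrac12B_q(s-1,t-1).$$

By (1) and induction, $X\ge a$ always. With probability at least $q$ we have $\mathrm{OPT}(G-v)\le\ell+t-1$, and then induction also gives $X\ge b$. So $X-a$ is nonnegative, and it is at least $b-a$ with probability at least $q$. Whatever the sign of $b-a$, it follows that

$$\mathbb E X\ \ge\ a+q(b-a)\ =\ (1-q)a+qb\ =\ \tfrac12B_q(s,t),$$

where the last step is Pascal's rule. ∎

**Lemma 2.** *For every real $\delta\ge1$ there is a constant $\kappa>0$ such that, for all integers $t\ge0$,*

$$B_q(\lfloor\delta t\rfloor,t)\ \ge\ \frac{\kappa}{t+1}\,e^{-t\,g(\delta)}.$$

*Proof.* If $\delta=1$, the left side is $q^t=e^{-t\,g(1)}$. So let $\delta>1$, and put $p=1/\delta$ and $s=\lfloor\delta t\rfloor$. For $1\le j\le s$,

$$\frac{B_p(s,j)}{B_p(s,j-1)}=\frac{s+1-j}{\delta j-j}.$$

Since $\delta t\le s+1\le\delta(t+1)$, this ratio is at least 1 for $j\le t$ and at most 1 for $j\ge t+1$. Hence $B_p(s,t)$ is the largest of the $s+1$ numbers $B_p(s,0),\dots,B_p(s,s)$. These sum to 1, so $B_p(s,t)\ge1/(s+1)$.

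By the definition of $g$,

$$e^{t\,g(\delta)}=\frac{p^t(1-p)^{\delta t-t}}{q^t(1-q)^{\delta t-t}}.$$

Using first $s\le\delta t$ and then $\delta t\le s+1$, we obtain

$$e^{t\,g(\delta)}B_q(s,t)\ \ge\ \binom st p^t(1-p)^{\delta t-t}\ \ge\ (1-p)\,B_p(s,t)\ \ge\ \frac{1-p}{\delta(t+1)}.\qquad∎$$

**Proof of the theorem.** In the first two cases of the definition of $\mathrm{convert}$, let $\delta$ be $\delta_R$ or $\delta_L$ respectively, and let $\lambda=(\beta-\alpha)/(\delta-\alpha)$. In the third case, let $\delta=\beta$ and $\lambda=1$. In every case $\delta\ge1$, $\lambda\in[0,1]$, and

$$\beta=(1-\lambda)\alpha+\lambda\delta,\qquad \ln\mathrm{convert}(\alpha,\beta,c,q)=(1-\lambda)\ln c+\lambda\,g(\delta). \tag{3}$$

Let $(G,k)$ be the input. If $k\ge|V(G)|$, return $V(G)$. Otherwise, let $t$ be $\lambda k$ rounded down if $\delta\ge\alpha$, and rounded up if $\delta<\alpha$. Put $s=\lfloor\delta t\rfloor$ and $\ell=k-t\ge0$. Then

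$$s+\alpha\ell\ \le\ \delta t+\alpha(k-t)\ =\ \beta k+(\delta-\alpha)(t-\lambda k)\ \le\ \beta k.$$

Run $\mathrm{Try}(G,s,\ell)$ independently $N=\lceil 2/B_q(s,t)\rceil$ times, and return the smallest solution found.

Suppose $\mathrm{OPT}(G)\le k=\ell+t$. By Lemma 1, the probability that every run returns more than $\beta k$ vertices is at most

$$\left(1-\tfrac12B_q(s,t)\right)^N\le e^{-1}<\tfrac12.$$

By Lemma 2 and $t\le k\le n$, the running time is

$$N\,c^{\ell}\,n^{O(1)}\ \le\ e^{t\,g(\delta)}\,c^{k-t}\,n^{O(1)}.$$

Since $|t-\lambda k|<1$, replacing $t$ by $\lambda k$ changes this bound by at most a constant factor. By (3), the result is $\mathrm{convert}(\alpha,\beta,c,q)^k\,n^{O(1)}$. ∎

## 4. Two by-products

Neither is needed for the theorem.

**The choice of $\delta$ is optimal.** The proof works for any $\delta'\ge1$ and $\lambda'\in[0,1]$ with $\beta=(1-\lambda')\alpha+\lambda'\delta'$, and gives the exponent $(1-\lambda')\ln c+\lambda' g(\delta')$. Esmer and Kulik show by calculus that $\mathrm{convert}$ corresponds to the best choice. Here is a direct argument.

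Let $\beta>1$, and take $\delta$ and $\lambda$ as in (3), so that $\delta>1$. Put $p=1/\delta$. Expanding the definitions shows that

$$L(x):=g(x)-x\,D\!\left(\tfrac1x\,\middle\|\,p\right)=\ln\frac pq+(x-1)\ln\frac{1-p}{1-q}.$$

Thus $L$ is affine, $L\le g$, and $L(\delta)=g(\delta)$.

In the first two cases of $\mathrm{convert}$, equation (2) says exactly that $L(\alpha)=\ln c$. In the third case, $\delta=\beta$ satisfies $\delta\ge\delta_R$ or $\delta\le\delta_L$, so the monotonicity noted after (2) gives $L(\alpha)\le\ln c$. In all cases, (3) gives $\ln\mathrm{convert}=L(\beta)$, and therefore

$$(1-\lambda')\ln c+\lambda'g(\delta')\ \ge\ (1-\lambda')L(\alpha)+\lambda'L(\delta')\ =\ L(\beta)\ =\ \ln\mathrm{convert}(\alpha,\beta,c,q).$$

In the first two cases we also obtain the formula

$$\mathrm{convert}(\alpha,\beta,c,q)=c\left(\frac{1-p}{1-q}\right)^{\beta-\alpha}.$$

For $\alpha=1$, equation (2) gives $1/\delta_R=cq$. For $\alpha=2$ and $c=1$, it gives $1/\delta_L=1-q$. Substituting these values for $p$ yields the closed forms in [1, Theorems 3.6 and 3.7].

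**One algorithm attains the whole trade-off.** For each pair $s,\ell\in\{0,\dots,|V(G)|\}$, start a process that repeats $\mathrm{Try}(G,s,\ell)$ forever. Interleave these polynomially many processes step by step, and keep the smallest solution seen. This algorithm uses none of $\alpha,\beta,c,q,k$.

Values $s>|V(G)|$ behave exactly like $s=|V(G)|$. So for each fixed $\beta\in[1,1/q]$, one of the processes performs the runs analysed in Section 3 with $k=\mathrm{OPT}(G)$. After $\mathrm{convert}(\alpha,\beta,c,q)^{\mathrm{OPT}(G)}\,n^{O(1)}$ steps, the algorithm therefore holds a solution of size at most $\beta\cdot\mathrm{OPT}(G)$ with probability at least $1/2$.

## References

1. B. C. Esmer and A. Kulik. Sampling with a Black Box: Faster Parameterized Approximation Algorithms for Vertex Deletion Problems. ICALP 2025, LIPIcs 334, Article 39; arXiv:2407.12654. Numbering follows the July 2024 arXiv version.
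2. M. R. Fellows, A. Kulik, F. Rosamond and H. Shachnai. Parameterized approximation via fidelity preserving transformations. *Journal of Computer and System Sciences*, 2018.
3. S. Jana, D. Lokshtanov, S. Mandal, A. Rai and S. Saurabh. Parameterized Approximation Scheme for Feedback Vertex Set. MFCS 2023.
4. S. Mandal, A. Rai and S. Saurabh. Bi-Criteria Approximations for Vertex Deletion Problems and d-Hitting Set. MFCS 2026, LIPIcs 386, Article 15.
5. F. V. Fomin, S. Gaspers, D. Lokshtanov and S. Saurabh. Exact Algorithms via Monotone Local Search. *Journal of the ACM*, 2019.
6. A. Kulik and H. Shachnai. Analysis of Two-variable Recurrence Relations with Application to Parameterized Approximations. FOCS 2020; arXiv:1911.02653.
7. T. M. Cover and J. A. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006.
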